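\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{titlesec}
\numberwithin{equation}{section}
\titleformat{\section}{\normalfont\normalsize\centering}{\thesection.}{0.5em}{}
\titleformat{\subsection}[runin]{\normalfont\normalsize\bfseries}{\thesubsection}{0.5em}{}[.]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bfseries THE DENSITY HYPOTHESIS FOR NEWFORMS\\[2pt] OF ALMOST EVERY NEBENTYPUS}

\bigskip
\begin{minipage}{0.8\textwidth}\small
\textbf{ABSTRACT.} We count zeros off the critical line for the $L$-functions of newforms of fixed weight $k\ge3$, level $q$ and nebentypus $\chi$. We prove unconditionally that the density hypothesis in the level aspect holds throughout $\frac12\le\sigma\le1$ for almost every $\chi$ modulo $q$, with no average over $q$. Assuming the Riemann hypothesis for Dirichlet $L$-functions only, we also obtain the conjectured dependence on the height up to $q^{1/4}$, and we save a further power of $q$. Under this assumption, for almost every $\chi$, no newform of nebentypus $\chi$ has a zero of small height with real part above $0.781$.
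\end{minipage}
\end{center}

\section{INTRODUCTION}

\subsection{Background and main results}
A zero-density estimate limits how often the Riemann hypothesis can fail in a family of $L$-functions. The standard target is the \emph{density hypothesis}: if the family has about $Z$ zeros up to a given height, then at most $Z^{2(1-\sigma)+\eps}$ of them have real part at least $\sigma$. For Dirichlet $L$-functions this is the Grand Density Conjecture of \cite[Chapter 10]{IK}. We consider the same question for modular forms of large level.

Fix $k\ge3$. Let $q\ge3$ be an integer, and let $\chi$ be a character modulo $q$ with $\chi(-1)=(-1)^k$. We write $H_k(q,\chi)$ for the set of normalized newforms of weight $k$, level $q$ and nebentypus $\chi$. It has $\ll q^{1+\eps}$ elements, and $\asymp q$ elements when $q$ is a large prime. To $f(z)=\sum_n\lambda_f(n)n^{(k-1)/2}e(nz)$ in $H_k(q,\chi)$ we attach
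\[
L(s,f)=\sum_{n\ge1}\frac{\lambda_f(n)}{n^s}
=\prod_p\Big(1-\frac{\lambda_f(p)}{p^s}+\frac{\chi(p)}{p^{2s}}\Big)^{-1}.
\]
Counting with multiplicity, put
\[
N(\sigma,T;\chi)=\sum_{f\in H_k(q,\chi)}\#\{\rho:\ L(\rho,f)=0,\ \Re\rho\ge\sigma,\ |\Im\rho|\le T\}.
\]
The density hypothesis in the level aspect asserts that, for some constant $c$,
\begin{equation}\label{DH}
N(\sigma,T;\chi)\ll T^{c}q^{2(1-\sigma)+\eps}\qquad(\tfrac12\le\sigma\le1,\ T\ge1).
\end{equation}
Its hybrid form is
\begin{equation}\label{GDH}
N(\sigma,T;\chi)\ll (qT)^{2(1-\sigma)+\eps}.
\end{equation}

Earlier work falls into two groups. Near the critical line, Kowalski and Michel \cite{KM1} saved a factor $q^{c(\sigma-1/2)}$, with a small $c>0$, for weight $2$ and prime level. Hough \cite{Ho} treated the weight aspect, and Blomer and Thorner \cite{BT} treated families on $\mathrm{GL}(m)$. Near $\sigma=1$ one can use Rankin--Selberg theory, as in \cite{KM2}. For bounded $T$, the general theorem of Pascadi and Thorner \cite{PT} gives the exponent $9(1-\sigma)/(3-2\sigma)$ for one nebentypus, and $13(1-\sigma)/(3-2\sigma)$ for all of them together. For recent results on a fixed $L$-function in the $T$-aspect, see Cossaboom \cite{Co} and Pintz \cite{Pi}. To our knowledge, \eqref{DH} has not been established throughout the strip for any sequence of the families $H_k(q,\chi)$ of size $q^{1+o(1)}$.

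The difficulty is the length of the mollifier. The large sieve for one space of cusp forms controls Dirichlet polynomials of length $q$. The $L$-function uses $q^{1/2}$ of this, which leaves $q^{1/2}$ for the mollifier, whereas \eqref{DH} calls for length $q$. Varying $\chi$ gives about $q^2$ forms. However, Iwaniec and Li \cite{IL} showed that the expected large sieve inequality for this bigger family is false, so the shape of the coefficients has to be used. The bigger family has been studied in connection with moments \cite{CL}, low-lying zeros \cite{Pa} and central non-vanishing \cite{Zh}.

Our first theorem proves \eqref{DH} on average over $\chi$.

\begin{theorem}\label{T1}
Let $k\ge3$ and $\eps>0$. For all $q\ge3$, $T\ge1$ and $\frac12\le\sigma\le1$,
\[
\frac{2}{\phi(q)}\sum_{\substack{\chi\bmod q\\ \chi(-1)=(-1)^k}}N(\sigma,T;\chi)\ll_{k,\eps}T^{8}q^{2(1-\sigma)+\eps}.
\]
\end{theorem}

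The second theorem goes beyond the density hypothesis. In this paper, \emph{GRH means the Riemann hypothesis for Dirichlet $L$-functions}. Nothing is assumed about $L(s,f)$. A proof of GRH in this sense was announced by Alp\"oge in November 2026 (see \cite[\S5.4]{J} for a report), but we keep it as a hypothesis.

\begin{theorem}\label{T2}
Assume GRH. Let $k\ge3$ and $\eps>0$. For all $q\ge3$, $1\le T\le q^{1/2}$ and $\frac12\le\sigma\le1$,
\[
\frac{2}{\phi(q)}\sum_{\substack{\chi\bmod q\\ \chi(-1)=(-1)^k}}N(\sigma,T;\chi)
\ll_{k,\eps}q^{\eps}(qT)^{2(1-\sigma)}\Big(\frac{T^{3-2\sigma}}{q^{\sigma}}\Big)^{2\sigma-1}.
\]
\end{theorem}

Two questions remain open. We do not prove \eqref{DH} for a character prescribed in advance, such as the trivial one. Also, for the union of all the $H_k(q,\chi)$ and bounded $T$, Theorem \ref{T2} gives $q^{(3+2\sigma)(1-\sigma)+\eps}$ zeros, while the density hypothesis for that union would have $4$ in place of $3+2\sigma$.

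\subsection{Application}
The theorems yield statements about individual characters, with an exceptional set that does not depend on $\sigma$ or $T$.

\begin{corollary}
Fix $k\ge3$ and $\eta>0$, and let $\chi$ range over the characters modulo $q$ with $\chi(-1)=(-1)^k$.
\begin{enumerate}
\item[(i)] All but $O(\phi(q)q^{-\eta})$ of them satisfy
\[
N(\sigma,T;\chi)\le T^9q^{2(1-\sigma)+2\eta}\quad\text{for all }\tfrac12\le\sigma\le1,\ T\ge1.
\]
\item[(ii)] On GRH, all but $O(\phi(q)q^{-\eta})$ of them satisfy
\[
N(\sigma,T;\chi)\le q^{2\eta}(qT)^{2(1-\sigma)}\quad\text{for all }\tfrac12\le\sigma\le1,\ 1\le T\le q^{1/4}.
\]
\item[(iii)] On GRH, for each $\sigma_0>(\sqrt{17}-1)/4=0.7807\ldots$ there is $\delta>0$ such that all but $O(\phi(q)q^{-\delta})$ of them satisfy $N(\sigma_0,q^\delta;\chi)=0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Suppose that the inequality in (i) fails at $(\sigma,T)$. Round $\sigma$ down to $\sigma'\in\frac12+(\log q)^{-1}\mathbb Z_{\ge0}$, and round $T$ up to a power $T'$ of $2$. Then
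\[
N(\sigma',T';\chi)\gg T'^9q^{2(1-\sigma')+2\eta}.
\]
By Theorem \ref{T1} with $\eps=\eta/2$, this happens for $\ll\phi(q)q^{-3\eta/2}/T'$ characters. Summing over $T'$ and over the $O(\log q)$ values of $\sigma'$ proves (i).

If $T\le q^{1/4}$, then $T^{3-2\sigma}\le T^2\le q^\sigma$, so the last factor in Theorem \ref{T2} is at most $1$. The same argument, with $T'$ capped at $q^{1/4}$, proves (ii).

For (iii) we may suppose $\sigma_0\le1$. The bound in Theorem \ref{T2} is at most $T^2q^{2-\sigma-2\sigma^2+\eps}$, and $2-\sigma_0-2\sigma_0^2<0$. For small $\delta$, the mean of the non-negative integers $N(\sigma_0,q^\delta;\chi)$ is therefore $O(q^{-\delta})$.
\end{proof}

\subsection{Outline of the proof}
We detect zeros with a mollifier of length $X$, in the classical manner (see \cite[Chapter 10]{IK}). This reduces both theorems to the mean square, over $\chi$ and $f$, of products
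\[
\sum_{l\asymp U}\frac{\lambda_f(l)}{\sqrt l}\ \sum_{m\asymp M}\frac{\mu(m)\lambda_f(m)}{\sqrt m},\qquad M\le X,
\]
in which the sum over $l$ is smooth.

For Theorem \ref{T1} we regard the sum over $l$ as a value of $f$ near $i/U$. We then expand the mean square as a sum over integer matrices, as in the amplification method of Iwaniec and Sarnak \cite{IS}. The sum over $\chi$ fixes both diagonal entries modulo $q$. When $M\le q$ this leaves about $q^\eps$ matrices for each pair of mollifier variables, apart from triangular ones, which we sum exactly.

For Theorem \ref{T2} we use the Petersson formula. As observed in \cite{IL}, the sum over $\chi$ retains only the residues $x=\pm1+qu$ in a Kloosterman sum of modulus $qr$, and for these
\[
\frac{x}{qr}=\frac ur\pm\frac1{qr}.
\]
Thus the modulus drops from $qr$ to $r$, at the cost of a smooth phase. Paul \cite{Pa} bounded the linear sums over primes that arise in this way by passing to characters of the smaller modulus and applying Cauchy--Schwarz, a Mellin transform and GRH. We apply that technique to a quadratic form. The resulting mean square is essentially $1+U/q+UM/q^2$, which permits $M=q^{3/2}$ when $U=q^{1/2}$.

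\section{PRELIMINARY LEMMAS}

Implied constants may depend on $k$ and $\eps$. Let $\cF$ be the union of the sets $H_k(q,\chi)$, so that $|\cF|\ll q^2$. For a function $G$ on $\cF$ put
\[
\|G\|^2=\sum_{f\in\cF}|G(f)|^2.
\]
A \emph{weight} is a smooth function $w$ supported in $[\frac12,2]$ with $w^{(j)}\ll_j1$ for all $j\ge0$. Its Mellin transform is $\widetilde w$. We fix a weight $W$ with $\sum_{j\ge0}W(x/2^j)=1$ for $x\ge1$.

The first lemma lists the standard properties of newforms that we need.

\begin{lemma}\label{basic}
Let $f\in H_k(q,\chi)$ and $t\in\mathbb R$.
\begin{enumerate}
\item[(a)] We have $\lambda_f(n)\ll n^\eps$, and $|\lambda_f(p)|\le1$ for $p\mid q$. For all $l,m\ge1$,
\[
\lambda_f(l)\lambda_f(m)=\sum_{d\mid(l,m)}\chi(d)\lambda_f(lm/d^2).
\]
\item[(b)] The Petersson norm on $\Gamma_0(q)\backslash\mathbb H$ satisfies $\langle f,f\rangle\ll q^{1+\eps}$.
\item[(c)] The entire function $L(s,f)$ has $O(\log(q(1+|t|)))$ zeros with $\Re\rho\ge\frac12$ and $|\Im\rho-t|\le1$.
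\item[(d)] There is a function $V_t$, depending only on $k$ and $t$, such that $y^jV_t^{(j)}(y)\ll_j(1+y/(1+|t|))^{-2}$ and
\[
|L(\tfrac12+it,f)|\le2\Big|\sum_{l\ge1}\frac{\lambda_f(l)}{l^{1/2+it}}V_t\Big(\frac l{\sqrt q}\Big)\Big|.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) consists of Deligne's bound and newform theory \cite[Chapter 14]{IK}. Part (b) follows from the Rankin--Selberg formula for $\langle f,f\rangle$ and the bound $L(1,\mathrm{Ad}\,f)\ll q^\eps$; see \cite[\S5.12]{IK}. Part (c) is \cite[Proposition 5.7]{IK}. Part (d) is \cite[Theorem 5.3 and Proposition 5.4]{IK}, since on the critical line the two sums in the approximate functional equation are complex conjugates.
\end{proof}

Extend $H_k(q,\chi)$ to an orthogonal basis $\mathcal B(\chi)$ of $S_k(\Gamma_0(q),\chi)$ consisting of eigenfunctions of the Hecke operators $T_n$ with $(n,q)=1$. For such $n$, the normalized eigenvalues $\lambda_f(n)$ satisfy the relation in Lemma \ref{basic}(a), and also $\overline{\lambda_f(n)}=\bar\chi(n)\lambda_f(n)$. Write $f(z)=\sum_n\rho_f(n)n^{(k-1)/2}e(nz)$, so that $\rho_f=\lambda_f$ for newforms.

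We use two formulae for sums over this basis. The first is Petersson's \cite[Proposition 14.5]{IK}.

\begin{lemma}\label{petersson}
For $m,n\ge1$,
\[
\frac{\Gamma(k-1)}{(4\pi)^{k-1}}\sum_{f\in\mathcal B(\chi)}\frac{\overline{\rho_f(m)}\rho_f(n)}{\langle f,f\rangle}
=\delta_{m=n}+2\pi i^{-k}\sum_{\substack{c\ge1\\ q\mid c}}\frac{S_\chi(m,n;c)}cJ_{k-1}\Big(\frac{4\pi\sqrt{mn}}c\Big),
\]
where $S_\chi(m,n;c)$ is the sum of $\chi(x)e((mx+n\bar x)/c)$ over the reduced residues $x$ modulo $c$.
\end{lemma}

We recall that for $y>0$,
\begin{equation}\label{bessel}
J_{k-1}(y)\ll\min(y^{k-1},y^{-1/2}),\qquad yJ_{k-1}'(y)\ll\min(y^{k-1},y^{1/2}).
\end{equation}

The second formula is obtained by applying $T_n$ to the reproducing kernel of $S_k(\Gamma_0(q),\chi)$; see \cite[\S\S6.3--6.4]{Mi}.

\begin{lemma}\label{kernel}
Let $(n,q)=1$ and $z=x+iy\in\mathbb H$. For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ put $\Delta(\gamma)=az+b-\bar z(cz+d)$. Then
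\[
\sum_{f\in\mathcal B(\chi)}\lambda_f(n)\frac{y^k|f(z)|^2}{\langle f,f\rangle}
=\frac{k-1}{8\pi\sqrt n}\sum_{\substack{\gamma\in M_2(\mathbb Z)\\ \det\gamma=n,\ q\mid c}}\chi(a)\Big(\frac{2iy\sqrt n}{\Delta(\gamma)}\Big)^k,
\]
and the series converges absolutely. If $\chi(-1)\ne(-1)^k$, both sides are zero.
\end{lemma}

GRH enters only through the next lemma.

\begin{lemma}\label{grh}
Assume GRH. For any character $\psi$ modulo $r$, any $v\in\mathbb R$ and any $x\ge1$,
\[
L(\tfrac12+iv,\psi)\ll(r(1+|v|))^\eps,\qquad
\sum_{m\le x}\frac{\mu(m)\psi(m)}{m^{1/2+iv}}\ll(xr(1+|v|))^\eps.
\]
\end{lemma}

\begin{proof}
By \cite[Theorem 5.19 and Corollary 5.20]{IK} we have the first bound, and also $1/L(s,\psi)\ll(r(1+|s|))^\eps$ for $\Re s\ge\frac12+\eps$. If $\psi$ is imprimitive, the missing Euler factors cost $O(r^\eps)$. Perron's formula then gives the second bound.
\end{proof}

Our last lemma separates variables in an oscillating function.

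\begin{lemma}\label{sep}
Let $h$ be continuously differentiable on $[-4,4]$, with $h\ll H$ and $h'\ll HZ$, where $Z\ge1$. Then there is a function $g$ such that $h(x)=\int_{\mathbb R}g(\xi)e^{i\xi x}\,d\xi$ for $|x|\le3$ and, for $0<\eps\le\frac14$,
\[
g(\xi)\ll H,\qquad\int_{\mathbb R}|g(\xi)|(1+|\xi|)^\eps\,d\xi\ll HZ^{1/2+\eps}.
\]
\end{lemma}

\begin{proof}
Multiply $h$ by a fixed smooth function that equals $1$ on $[-3,3]$ and is supported in $(-4,4)$. Let $g$ be the suitably normalized Fourier transform of the product. The first bound is immediate. Plancherel's theorem gives $\int|g(\xi)|^2(1+\xi^2/Z^2)\,d\xi\ll H^2$. Since $\int(1+|\xi|)^{2\eps}(1+\xi^2/Z^2)^{-1}d\xi\ll Z^{1+2\eps}$, the second bound follows by Cauchy--Schwarz.
\end{proof}

\section{PROOF OF THEOREMS \ref{T1} AND \ref{T2}}

\subsection{Initial setup}
Define $\mu_f$ by $1/L(s,f)=\sum_m\mu_f(m)m^{-s}$. Let $U,M\ge\frac12$, let $w$ be a weight, let $I\subset[M,2M)$ be an interval, and let $t_1,t_2$ be real. Put $\tau=1+|t_1|+|t_2|$ and
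\begin{equation}\label{AB}
A(f)=\sum_l\frac{\lambda_f(l)}{l^{1/2+it_1}}w\Big(\frac lU\Big),\qquad
B(f)=\sum_{m\in I}\frac{\mu_f(m)}{m^{1/2+it_2}}.
\end{equation}
The theorems rest on the following two estimates, which are proved in Sections \ref{S4} and \ref{S5}.

\begin{lemma}\label{short}
If $M\le q$, then $\|AB\|^2\ll q^{2+\eps}\tau^6$.
\end{lemma}

\begin{lemma}\label{long}
Assume GRH. If $M\le q^2$, then
\[
\|AB\|^2\ll(q\tau)^\eps\big(q^2+(q+M)\min(U,q^{1/2}\tau)\big).
\]
\end{lemma}

One reduction is common to both. By the Euler product, $\mu_f$ is supported on the integers $ab^2m$ with $a\mid q$, $(b,q)=1$, $(m,bq)=1$ and $a,b,m$ squarefree. Its value there is $\mu(a)\lambda_f(a)\chi(b)\mu(m)\lambda_f(m)$. Define
\begin{equation}\label{BID}
B_{I,D}(f)=\sum_{\substack{m\in I\\(m,D)=1}}\frac{\mu(m)\lambda_f(m)}{m^{1/2+it_2}}.
\end{equation}
Then
\[
|B(f)|\le\sum_{a\mid q}\ \sum_{b\le\sqrt{2M}}\frac1b\,\big|B_{I/(ab^2),\,bq}(f)\big|,
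\]
and the terms with $M/(ab^2)<\frac12$ are empty. By the triangle inequality, it suffices to prove Lemmas \ref{short} and \ref{long} with $B_{I,D}$ in place of $B$, where $q\mid D$ and $D\le2q^2$.

\subsection{Detecting zeros}
Let $0<\eps<\frac1{10}$. It is enough to prove the theorems with $O(\eps)$ in place of $\eps$. If $\sigma\le\frac12+2\eps$, both follow from the bound $\sum_\chi N(\frac12,T;\chi)\ll q^2T\log(qT)$ given by Lemma \ref{basic}(c). We therefore suppose that $\sigma>\frac12+2\eps$.

For a parameter $X\in[q,q^2]$, consider the entire function
\[
F(s,f)=L(s,f)\sum_{m\le X}\frac{\mu_f(m)}{m^s}-1.
\]
At a zero $\rho$ of $L(s,f)$, the mean value inequality gives
\[
1=|F(\rho,f)|^2\le\frac1{\pi\eps^2}\iint_{|\alpha+it-\rho|\le\eps}|F(\alpha+it,f)|^2\,d\alpha\,dt.
\]
We sum this over the zeros being counted. For a given $f$, each point lies in $O(\log(qT))$ of the discs, by Lemma \ref{basic}(c). Hence
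\begin{equation}\label{count}
\sum_\chi N(\sigma,T;\chi)\ll T\log(qT)\sup_{s\in\mathcal R}\|F(s,\cdot)\|^2,
\end{equation}
where $\mathcal R$ is the rectangle $\sigma-\eps\le\Re s\le\frac32$, $|\Im s|\le T+1$.

Fix a smooth function $\omega$ that vanishes on $[0,\frac12]$ and equals $1$ on $[1,\infty)$. The $n$th Dirichlet coefficient of $F$ is zero for $n\le X$. So for $\Re s>1$,
\begin{equation}\label{blocks}
F(s,f)=\sum_{U,M}F_{U,M}(s,f),\qquad
F_{U,M}(s,f)=\sum_l\sum_{m\in I_M}\frac{\lambda_f(l)\mu_f(m)}{(lm)^s}W\Big(\frac lU\Big)\omega\Big(\frac{lm}X\Big).
\end{equation}
Here $U$ and $M$ run over $1,2,4,\ldots$ with $M\le X$, and $I_M=[M,2M)\cap[1,X]$. Only the blocks with $UM>X/8$ can be non-zero.

Let $s=\alpha+it$ with $\frac12\le\alpha\le2$. In each block, $x=\log(lm/UM)$ lies in $[-3,3]$. Every derivative of
\[
x\longmapsto e^{(1/2-\alpha)x}\,\omega(UMe^x/X)
\]
is bounded on $[-4,4]$, uniformly in $\alpha$, $U$, $M$ and $X$. After a smooth truncation, Fourier inversion gives
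\begin{equation}\label{mellin}
F_{U,M}(s,f)=(UM)^{1/2-\alpha}\int_{\mathbb R}g(\xi)A(f)B(f)\,d\xi,\qquad g(\xi)\ll(1+|\xi|)^{-10}.
\end{equation}
The function $g$ does not depend on $f$, and $A,B$ are as in \eqref{AB} with $w=W$, $I=I_M$ and $t_1=t_2=t+\xi$.

We shall apply Lemma \ref{short} or Lemma \ref{long} to \eqref{mellin}. In either case the bound for $\|AB\|$ stays bounded as $U\to\infty$. The sum over blocks in \eqref{blocks} therefore converges locally uniformly for $\frac12<\Re s<2$, and by analytic continuation it equals $F(s,f)$ there.

\subsection{Proof of Theorem \ref{T1}}
Take $X=q$. For $s\in\mathcal R$, Lemma \ref{short} and \eqref{mellin} give
\[
\|F(s,\cdot)\|\ll q^{1+\eps}T^3\sum_{\substack{M\le q\\ UM>q/8}}(UM)^{1/2-\sigma+\eps}\ll q^{3/2-\sigma+3\eps}T^3.
\]
By \eqref{count}, $\sum_\chi N(\sigma,T;\chi)\ll T^8q^{3-2\sigma+7\eps}$. Dividing by $\phi(q)\gg q^{1-\eps}$ completes the proof. \qed

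\subsection{Proof of Theorem \ref{T2}}
Put $C=q^{1/2}T$, so that $C\le q$. For $s\in\mathcal R$, Lemma \ref{long} and \eqref{mellin} give
\begin{align*}
\|F(s,\cdot)\|&\ll q^\eps\sum_{\substack{M\le X\\ UM>X/8}}(UM)^{1/2-\sigma+\eps}\big(q+M^{1/2}\min(U,C)^{1/2}\big)\\
&\ll q^{O(\eps)}\big(qX^{1/2-\sigma}+(CX)^{1-\sigma}\big).
\end{align*}
The two terms agree when $X=q^2C^{2\sigma-2}$, and this value lies in $[q,q^2]$. With this choice \eqref{count} becomes
\[
\sum_\chi N(\sigma,T;\chi)\ll q^{O(\eps)}\,T\,\big(q^{3+2\sigma}T^{4\sigma-2}\big)^{1-\sigma}
=q^{1+O(\eps)}(qT)^{2(1-\sigma)}\Big(\frac{T^{3-2\sigma}}{q^\sigma}\Big)^{2\sigma-1}.
\]
Dividing by $\phi(q)$ completes the proof. \qed

\section{PROOF OF LEMMA \ref{short} -- MOLLIFIERS OF LENGTH AT MOST $q$}\label{S4}

This section is unconditional.

\subsection{Counting matrices}
We first sum Lemma \ref{kernel} over the nebentypus.

\begin{lemma}\label{matrices}
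Let $z=x+iy\in\mathbb H$ and $\kappa=|z|/y$. If $(nu,q)=1$ and $1\le n\le4q^2$, then
\[
\sum_{\chi\bmod q}\bar\chi(u)\sum_{f\in\mathcal B(\chi)}\lambda_f(n)\frac{y^k|f(z)|^2}{\langle f,f\rangle}\ll\frac{q^{1+\eps}\kappa^3}{\sqrt n}.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{kernel} and orthogonality of characters, it suffices to show that
\begin{equation}\label{matsum}
\sum_{\substack{ad-bc=n\\ q\mid c,\ a\equiv u\ (q)}}\Big(\frac{2y\sqrt n}{\Delta(\gamma)}\Big)^k\ll q^\eps\kappa^3.
\end{equation}
The conditions also force $d\equiv n\bar u\pmod q$.

Put $\gamma'=g_z^{-1}\gamma g_z$, where $g_z=\left(\begin{smallmatrix}y&x\\0&1\end{smallmatrix}\right)$. Then
\[
\gamma'=\begin{pmatrix}a-cx&*\\cy&d+cx\end{pmatrix},\qquad
\frac{|\Delta(\gamma)|^2}{y^2}=|\gamma'|^2+2n\ge4n,
\]
where $|\gamma'|^2$ is the sum of the squares of the entries. Since $a=(a-cx)+(x/y)cy$, and similarly for $d$, Cauchy--Schwarz gives
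\begin{equation}\label{adbound}
\max(|a|,|d|)\le\kappa|\gamma'|\le\kappa|\Delta(\gamma)|/y.
\end{equation}

\emph{Terms with $bc\ne0$.} Group these according to the value $K\in\{1,2,4,\ldots\}$ for which $K\le|\Delta(\gamma)|/(2y\sqrt n)<2K$. By \eqref{adbound} we have $|a|,|d|\le8K\kappa q$. Both entries lie in fixed classes modulo $q$, so there are $O(K^2\kappa^2)$ pairs $(a,d)$. For each pair, the equation $bc=ad-n\ne0$ has $O((K\kappa q)^\eps)$ solutions. As $k\ge3$, these terms contribute
\[
\ll\sum_KK^{-k}(K\kappa)^{2+\eps}q^\eps\ll q^\eps\kappa^3.
\]

\emph{Terms with $bc=0$.} Now $ad=n$, which allows $O(q^\eps)$ pairs $(a,d)$. Fix one and put $\zeta=az-d\bar z$. Then $|\Im\zeta|=|a+d|y\ge2y\sqrt n$. For any $\nu>0$, the Lipschitz summation formula gives
\begin{equation}\label{lipschitz}
\sum_{j\in\mathbb Z}(\zeta+\nu j)^{-k}\ll\nu^{-k}\sum_{h\ge1}h^{k-1}e^{-2\pi h|\Im\zeta|/\nu}\ll|\Im\zeta|^{-k}.
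\end{equation}
If $c=0$, then $\Delta(\gamma)=\zeta+b$, and we sum over $b$ by \eqref{lipschitz} with $\nu=1$. If $b=0$, then $\Delta(\gamma)=\zeta-c|z|^2$, and we sum over $c\in q\mathbb Z$ with $\nu=q|z|^2$. Each sum contributes $O(1)$ to \eqref{matsum}. So does the term $b=c=0$, which has been counted twice. This proves \eqref{matsum}.
\end{proof}

\subsection{Completion of the proof}
Let $q\mid D$ and $M\le q$. Then \eqref{BID} defines $B_{I,D}(f)$ for every $f\in\mathcal B(\chi)$. For $(m_1m_2,q)=1$ we have
\[
\lambda_f(m_1)\overline{\lambda_f(m_2)}=\sum_{j\mid(m_1,m_2)}\bar\chi(m_2/j)\,\lambda_f(m_1m_2/j^2).
\]
We open the square and apply Lemma \ref{matrices} with $n=m_1m_2/j^2$ and $u=m_2/j$. This gives
\[
\sum_\chi\sum_{f\in\mathcal B(\chi)}|B_{I,D}(f)|^2\frac{y^k|f(z)|^2}{\langle f,f\rangle}
\ll q^{1+\eps}\kappa^3\sum_{m_1,m_2\le2q}\frac1{m_1m_2}\sum_{j\mid(m_1,m_2)}j\ll q^{1+2\eps}\kappa^3.
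\]
Every term on the left is non-negative. Keeping only the newforms, using Lemma \ref{basic}(b) and renaming $\eps$, we obtain
\begin{equation}\label{pointwise}
\sum_{f\in\cF}|B_{I,D}(f)|^2\,y^k|f(z)|^2\ll q^{2+\eps}(|z|/y)^3.
\end{equation}

It remains to express $A(f)$ through values of $f$. Put $h(v)=v^{-k/2-it_1}e^{2\pi v}w(v)$, and write $h(v)=\int\widehat h(\xi)e(v\xi)\,d\xi$. Three integrations by parts give $\widehat h(\xi)\ll\tau^3(1+|\xi|)^{-3}$. The Fourier expansion of $f$ shows that
\[
A(f)=U^{-it_1}\int_{\mathbb R}\widehat h(\xi)\,U^{-k/2}f\Big(\frac{\xi+i}U\Big)\,d\xi.
\]
At $z=(\xi+i)/U$ we have $|z|/y\le1+|\xi|$. By Minkowski's inequality and \eqref{pointwise},
\[
\|AB_{I,D}\|\ll q^{1+\eps}\int_{\mathbb R}|\widehat h(\xi)|(1+|\xi|)^{3/2}\,d\xi\ll q^{1+\eps}\tau^3.
\]
This proves Lemma \ref{short}. \qed

\section{PROOF OF LEMMA \ref{long} -- LONGER MOLLIFIERS}\label{S5}

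In this section we assume GRH and $M\le q^2$, and we put $\cQ=q\tau(1+U)$. The value of $\eps$ may change from line to line. The main step is the estimate
\begin{equation}\label{main}
\|AB_{I,D}\|^2\ll\cQ^\eps\big(q^2+(q+M)U\big).
\end{equation}
Set $Y=UM$ and
\begin{equation}\label{an}
a_n=\sum_{\substack{lm=n\\ m\in I,\ (m,D)=1}}\frac{w(l/U)}{l^{1/2+it_1}}\,\frac{\mu(m)}{m^{1/2+it_2}}.
\end{equation}
This sequence is supported in $[Y/2,4Y]$, and $\sum_n|a_n|^2\ll\cQ^\eps$. By Lemma \ref{basic}(a),
\[
A(f)B_{I,D}(f)=\sum_{\substack{d\le2\min(U,M)\\(d,D)=1}}\frac{\mu(d)\chi(d)}{d^{1+it_1+it_2}}\sum_na_n^{(d)}\lambda_f(n),
\]
where $a_n^{(d)}$ is the sequence \eqref{an} formed with $U/d$, $I/d$, $dD$ in place of $U$, $I$, $D$. Hence \eqref{main} will follow once we prove that
\begin{equation}\label{goal}
\sum_{f\in\cF}\Big|\sum_na_n\lambda_f(n)\Big|^2\ll\cQ^\eps(q^2+qU+Y)
\end{equation}
for every sequence \eqref{an} with $D\ll q^4$.

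\subsection{Multiplicative twists}
Let $\delta_\psi=1$ if $\psi$ is principal, and $\delta_\psi=0$ otherwise.

\begin{lemma}\label{mult}
Let $r=r_0r_1$, let $\psi$ be a character modulo $r_1$, and let $v\in\mathbb R$. Then
\[
\sum_na_{r_0n}\psi(n)n^{iv}\ll\frac{(\cQ r(1+|v|))^\eps}{\sqrt{r_0}}\Big(1+\frac{\delta_\psi\sqrt U}{(1+|v-t_1|)^2}\Big).
\]
\end{lemma}

\begin{proof}
Sort the pairs $l,m$ with $r_0\mid lm$ according to $d_2=(m,r_0)$, and put $d_1=r_0/d_2$. Then $l=d_1l'$ and $m=d_2m'$ with $(m',d_1)=1$. The factor $\mu(m)$ also forces $(m',d_2)=1$. The absolute value of our sum is therefore at most
\[
\frac1{\sqrt{r_0}}\sum_{d_1d_2=r_0}\Big|\sum_{l'}\frac{\psi(l')\,w(d_1l'/U)}{l'^{\,1/2+i(t_1-v)}}\Big|\,
\Big|\sum_{\substack{m'\in I/d_2\\(m',r_0D)=1}}\frac{\mu(m')\psi(m')}{m'^{\,1/2+i(t_2-v)}}\Big|.
\]
The sum over $m'$ involves a character modulo $rD$, so it is $\ll(\cQ r(1+|v|))^\eps$ by Lemma \ref{grh}. The sum over $l'$ equals
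\[
\frac1{2\pi i}\int_{(1)}\widetilde w(s)\Big(\frac U{d_1}\Big)^sL\big(\tfrac12+s+i(t_1-v),\psi\big)\,ds.
\]
Move the contour to $\Re s=0$, where Lemma \ref{grh} bounds the integral by $(\cQ r(1+|v|))^\eps$. If $\psi$ is principal, we cross a pole at $s=\frac12+i(v-t_1)$, with residue $\ll\sqrt U(1+|v-t_1|)^{-2}$. The lemma follows.
\end{proof}

\subsection{Additive twists}
For real $\beta$ and $v$, put $S(\beta,v)=\sum_na_nn^{iv}e(n\beta)$.

\begin{lemma}\label{add}
Let $r\ge1$ and $|\theta|\le1$. Then
\[
\sum_{u\bmod r}\Big|S\Big(\frac ur+\theta,v\Big)\Big|^2\ll(\cQ r(1+|v|))^\eps\big(r(1+Y|\theta|)+U\big).
\]
\end{lemma}

\begin{proof}
Put $b_n=a_nn^{iv}e(n\theta)$. We use orthogonality of additive characters, sort the residue classes by their greatest common divisor with $r$, and then use orthogonality of multiplicative characters. The sum in the lemma becomes
\begin{equation}\label{parseval}
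r\sum_{j\bmod r}\Big|\sum_{n\equiv j\ (r)}b_n\Big|^2
=\sum_{r_0r_1=r}\frac r{\phi(r_1)}\sum_{\psi\bmod r_1}\Big|\sum_nb_{r_0n}\psi(n)\Big|^2.
\end{equation}
Apply Lemma \ref{sep} to $h(x)=e(Y\theta e^x)$, with $H=1$ and $Z=1+Y|\theta|$. On the support of $a_n$ this gives $e(n\theta)=\int g(\xi)(n/Y)^{i\xi}\,d\xi$. Now use Lemma \ref{mult} with $v+\xi$ in place of $v$. For its first term we use the integral bound on $g$. For its second term, which is integrable in $\xi$, we use $g\ll1$. The result is
\[
\sum_nb_{r_0n}\psi(n)\ll\frac{(\cQ r(1+|v|))^\eps}{\sqrt{r_0}}\big(\sqrt Z+\delta_\psi\sqrt U\big).
\]
Hence \eqref{parseval} is
\[
\ll(\cQ r(1+|v|))^\eps\sum_{r_1\mid r}\frac{r_1}{\phi(r_1)}\big(\phi(r_1)Z+U\big),
\]
which gives the stated bound.
\end{proof}

\subsection{Proof of \eqref{goal}}
By Lemma \ref{basic}(b), we may insert the factor $1/\langle f,f\rangle$ in \eqref{goal} at the cost of $q^{1+\eps}$. By positivity, we may then extend the sum to all of $\mathcal B(\chi)$. We apply Lemma \ref{petersson} and sum over $\chi$, using
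\[
\frac2{\phi(q)}\sum_{\chi(-1)=(-1)^k}\chi(x)=\mathbf 1_{x\equiv1\ (q)}+(-1)^k\,\mathbf 1_{x\equiv-1\ (q)}.
\]
This gives
\begin{equation}\label{offdiag}
\sum_{f\in\cF}\Big|\sum_na_n\lambda_f(n)\Big|^2\ll q^{2+\eps}\Big(\sum_n|a_n|^2+\sum_\pm\sum_{r\ge1}\frac{|E_\pm(r)|}{qr}\Big),
\end{equation}
where
\[
E_\pm(r)=\sum_{\substack{x\bmod qr,\ (x,qr)=1\\ x\equiv\pm1\ (q)}}\ \sum_{m,n}\overline{a_m}\,a_n\,e\Big(\frac{mx+n\bar x}{qr}\Big)J_{k-1}\Big(\frac{4\pi\sqrt{mn}}{qr}\Big).
\]

Let $R=Y/q$. We apply Lemma \ref{sep} to $h(y)=J_{k-1}(4\pi(R/r)e^{y/2})$ at $y=\log(mn/Y^2)\in[-3,3]$. By \eqref{bessel} and $k\ge3$, we may take $Z=1+R/r$ and $H=\min((R/r)^2,(R/r)^{-1/2})$. Thus
\[
E_\pm(r)=\int_{\mathbb R}g(\xi)Y^{-2i\xi}\sum_x\overline{S\Big(-\frac x{qr},-\xi\Big)}\,S\Big(\frac{\bar x}{qr},\xi\Big)\,d\xi,
\]
with
\[
\int_{\mathbb R}|g(\xi)|(1+|\xi|)^\eps\,d\xi\ll\cQ^\eps\min\big(1,(R/r)^2\big).
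\]
Both $x$ and $\bar x$ are congruent to $\pm1$ modulo $q$. So, modulo $1$,
\[
-\frac x{qr}=\frac ur\mp\frac1{qr},\qquad\frac{\bar x}{qr}=\frac{u'}r\pm\frac1{qr}
\]
for residues $u,u'$ modulo $r$, and the maps $x\mapsto u$ and $x\mapsto u'$ are injective. We apply Cauchy--Schwarz to the sum over $x$, followed by Lemma \ref{add} with $|\theta|=1/(qr)$. Since $rY|\theta|=R$, we find that
\[
E_\pm(r)\ll(\cQ r)^\eps(r+R+U)\min\big(1,(R/r)^2\big).
\]
Summing separately over $r\le R$ and $r>R$, we get
\[
\sum_{r\ge1}\frac{|E_\pm(r)|}{qr}\ll\cQ^\eps\,\frac{R+U}q=\cQ^\eps\Big(\frac Y{q^2}+\frac Uq\Big).
\]
Together with \eqref{offdiag}, this proves \eqref{goal}, and hence \eqref{main}.

\subsection{Completion of the proof}
If $U\le q^{1/2}\tau$, then \eqref{main} is the required bound. Suppose that $U>q^{1/2}\tau$. Since $L(s,f)$ is entire, Mellin inversion gives
\begin{equation}\label{reflect}
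A(f)=\frac1{2\pi}\int_{\mathbb R}\widetilde w(iv)\,U^{iv}L\big(\tfrac12+i(t_1+v),f\big)\,dv.
\end{equation}
Fix $v$ and put $C_v=q^{1/2}\tau(1+|v|)$. Insert the dyadic partition of unity into Lemma \ref{basic}(d). This gives
\[
\big|L\big(\tfrac12+i(t_1+v),f\big)\big|\ll\sum_{U'=1,2,4,\ldots}\Big(1+\frac{U'}{C_v}\Big)^{-2}|A_{U'}(f)|.
\]
Here $A_{U'}$ has the same form as $A$, with length $U'$, with $t_1+v$ in place of $t_1$, and with a weight that does not depend on $f$. Applying \eqref{main} to each $A_{U'}$ and summing over $U'$, we obtain
\[
\big\|L\big(\tfrac12+i(t_1+v),\cdot\big)B_{I,D}\big\|\ll C_v^\eps\big(q^2+(q+M)C_v\big)^{1/2}.
\]
The function $\widetilde w(iv)$ decays faster than any power of $|v|$. So \eqref{reflect} and Minkowski's inequality yield
\[
\|AB_{I,D}\|^2\ll(q\tau)^\eps\big(q^2+(q+M)q^{1/2}\tau\big).
\]
This proves Lemma \ref{long}. \qed

\end{document}
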